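\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newcommand{\A}{{\mathcal A}}
\newcommand{\Anr}{{\mathcal A}(n,r)}
\newcommand{\W}{{\mathcal W}}
\newcommand{\Ev}{{\mathcal E}}
\newcommand{\rt}{{\rm rt}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}

\title{A lower bound for the reset threshold\\ of a random automaton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A reset word of a finite automaton sends all states to one state. A uniformly random automaton with $n$ states has a reset word of length $n^{1/2+o(1)}$ with high probability, and this exponent is conjectured to be optimal. The best lower bound so far was $\Omega(n^{1/3})$, and Martinsson asked for any improvement by an unbounded factor. We solve his problem by showing that every reset word has length at least $n^{2/5-o(1)}$. We also prove the conjectured bound $n^{1/2-o(1)}$ for all words that contain no power of polynomially large exponent.
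\end{abstract}

{\bf keywords:} random automaton, reset word, synchronization, random digraph, first visit.

\smallskip
MSC-class: 68Q45, 05C80, 60C05, 68R15.

\section{Introduction and results}

\subsection{Motivation}

A finite automaton whose current state is unknown can sometimes be brought to a known state by feeding it a suitable word. Such a word is called a reset word, and the length of the shortest one is the reset threshold. The \v{C}ern\'y conjecture asserts that the reset threshold of an $n$-state automaton, when finite, is at most $(n-1)^2$, see \cite{Szykula}. Typical automata are far from this value. Experiments on random automata point to an exponent equal or close to $1/2$ \cite{KKS,ST,SZ}, and the order $\Theta(\sqrt n)$ is among the conjectures collected in the recent survey \cite{Szykula}.

Upper bounds have come within a logarithmic factor of this prediction. Lower bounds have been harder to obtain, because they must exclude every short word, including words chosen with full knowledge of the automaton. They are the subject of this paper.

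\subsection{The model}

Fix an alphabet $\Sigma$ with $r\ge2$ letters and let $V$ be a set of $n$ states. An automaton $\A$ assigns a state $xa$ to each $x\in V$ and $a\in\Sigma$. We regard the pair $(x,a)$ as an \emph{edge} with tail $x$, head $xa$ and label $a$. Words act on states letter by letter, from left to right. A word $w$ is a \emph{reset word} if $xw$ does not depend on $x$. We write $\rt(\A)$ for the least length of a reset word, and put $\rt(\A)=\infty$ if there is none.

In the random automaton $\Anr$ the heads of the $rn$ edges are independent and uniform on $V$. An event holds with high probability if its probability tends to one as $n\to\infty$. Inequalities are claimed for sufficiently large $n$, and constants in $O(\cdot)$ may depend on $r$ and on the fixed parameter $\eps$.

\subsection{Main result and related results}

\begin{thm}\label{ThmMain}
Let $r\ge2$ and $\eps>0$ be fixed. For all sufficiently large $n$,
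\[
\Pr\bigl\{\rt(\Anr)\le n^{2/5-\eps}\bigr\}\le \exp(-n^{1/5}).
\]
\end{thm}

Cameron \cite{Cameron} conjectured that a random automaton has a reset word with high probability, and Berlinkov \cite{Berlinkov} proved it. Nicaud \cite{Nicaud} bounded the reset threshold by $O(n\ln^3n)$, and Chapuy and Perarnau \cite{CP} by $O(\sqrt n\ln n)$. Martinsson \cite{Martinsson} obtained $O(\sqrt{n\ln n})$ in probability.

In the other direction, Chapuy and Perarnau proved the bound $n^{1/3-\eps}$ and conjectured that the truth is $n^{1/2-o(1)}$. Martinsson recorded a folklore argument giving $\Omega(n^{1/3})$. He posed the problem of showing that the reset threshold is $\omega(n^{1/3})$ with high probability \cite[Problem 1.5]{Martinsson}. Theorem~\ref{ThmMain} solves this problem with a polynomial margin. We know of no earlier improvement on $\Omega(n^{1/3})$.

We do not prove the conjecture of Chapuy and Perarnau in full. Our second result reaches the conjectured exponent for two large classes of words. Call a word \emph{$E$-free} if it has no factor $y^E$ with $y$ nonempty.

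\begin{thm}\label{ThmFree}
Let $r\ge2$ and $\eps>0$ be fixed. Let the real number $h\ge1$ and the integers $L\ge1$, $E\ge2$ depend on $n$ and satisfy
\[
L\le n^{1/2-\eps},\qquad hLE\le n^{1-\eps}.
\]
Let $\W$ be a deterministic set of at most $e^h$ words, each $E$-free and of length at most $L$. Then with high probability $\W$ contains no reset word of $\Anr$.
\end{thm}

\begin{cor}\label{Cor}
Let $0<\eps<1/2$ be fixed.
\begin{itemize}
\item[(i)] With high probability every reset word of $\Anr$ of length at most $n^{1/2-\eps}$ has a nonempty factor $y^E$ with $E\ge n^{\eps}$.
\item[(ii)] With high probability a given set of at most $\exp(n^{\eps})$ words contains no reset word of length at most $n^{1/2-\eps}$.
\end{itemize}
\end{cor}

Both parts follow from Theorem~\ref{ThmFree}, applied with $\eps/2$ and $L=\lfloor n^{1/2-\eps}\rfloor$. For (i) take $h=(L+1)\ln r$ and $E=\lceil n^\eps\rceil$. For (ii) take $h=n^\eps$ and $E=L+1$. The reset words found in \cite{CP} are powers of words of length $O(\ln n)$. By (ii), no word of that form improves their exponent.

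\subsection{Outline of the proof}

The folklore argument releases $L$ particles and lets them read a word of length $L$. If $L^3$ is small compared with $n$, most particles never touch the track of another one. This holds with a probability high enough for a union bound over all words. For larger $L$ the tracks typically cross many times, and the argument stops.

Our plan resembles the first visit analysis of cover times due to Cooper and Frieze \cite{CF}, in the form used by Bloznelis, Jaworski and Rybarczyk \cite{BJR} for graphs with many short cycles. They first list the properties of a typical graph. They then show that a walk soon escapes from the local structure it meets, so that the chance of a visit is governed by the weight of the target. We show in the same spirit that a particle soon escapes from a track it crosses. The first visit lemma itself is not available here, since it needs a mixing Markov chain and our word is adversarial. (For independent random inputs it was applied to automata in \cite{QS}.) In place of mixing we use edges that belong to a single particle. The head of such an edge can be revealed last, which restarts the particle from the uniform distribution.

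In Section~\ref{SecTypical} we cut every word into \emph{blocks} and define typical automata. There are few blocks, and no block ends in the middle of a repetition. In Section~\ref{SecFibres} we show that a block merges few states. In Section~\ref{SecVisit} we deduce that a restarted particle finishes a block of length $T$ on an edge of another track with probability at most $Tn^{-2/5}$. These estimates are proved by counting many copies of a configuration, as in the moment and deletion methods for upper tails, see \cite{JR}.

In Section~\ref{SecReset} we prove Theorem~\ref{ThmMain} by looking at the first block that a particle finishes on a shared edge. There we also prove Theorem~\ref{ThmFree}, by a stopping procedure that uses only Fact~\ref{FactHits} below.

\section{Typical automata}\label{SecTypical}

\subsection{Tracks and blocks -- notation}

Let $u=a_1\dots a_T$ be a word. The \emph{$u$-track} of a state $x$ consists of $T+1$ \emph{moves}. Move $0$ places a particle at $x$ and uses no edge. For $s\ge1$, move $s$ uses the edge $(xa_1\dots a_{s-1},a_s)$. The edge of move $T$ is the \emph{last edge}. A track is \emph{simple} if it visits $T+1$ distinct states. Two tracks \emph{meet} if they have a common state, visited at the same time or at different times. Paths are directed, and may repeat states unless they are called simple.

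We often generate a list of tracks one after another. A move is \emph{new} if it is a move $0$ or its edge has not been used before. Otherwise it is \emph{old}. A \emph{hit} is a new move that ends at a previously visited state. The visited states and used edges form the \emph{graph} of the list.

If the automaton is $\Anr$, the words are fixed, and the starting states are independent and uniform, we speak of \emph{random tracks}. Then each new move ends at a uniform state, conditionally on the past. The expected number of $k$-tuples of states whose tracks have a given property equals $n^k$ times the probability that $k$ random tracks have it.

\begin{fact}\label{FactHits}
Consider a list of $k$ tracks with at most $N$ moves in total.
\begin{itemize}
\item[(i)] If a move ends at a previously visited state, then the last new move of its track, up to and including that move, is a hit.
\item[(ii)] If there are $c$ hits, then in the graph of the list
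\[
\sum_x({\rm indeg}(x)-1)^+\le c,\qquad \sum_x({\rm outdeg}(x)-1)^+\le c+k .
\]
\item[(iii)] Random tracks make at least $c$ hits with probability at most $\binom Nc(N/n)^c$.
\end{itemize}
\end{fact}

We write $\ell=\lceil\ln n\rceil$. In proving Theorem~\ref{ThmMain} we may assume that $\eps<1/10$. Up to the end of Section~\ref{SecArbitrary} we put
\[
t=\lceil n^{1/5}\rceil,\qquad L=\lfloor n^{2/5-\eps}\rfloor .
\]
A word is \emph{clean} if it does not end with a cube $y^3$ such that $1\le|y|\le t$. A \emph{block} is a clean word $u$ with $t\le|u|\le2L$ that has no clean proper prefix of length at least $t$. No block is a proper prefix of another, so a word can be cut into blocks in at most one way.

\begin{fact}\label{FactBlocks}\
\begin{itemize}
\item[(i)] There are at most $n^t$ blocks.
\item[(ii)] Every word of length at most $L$ is a proper prefix of a concatenation of blocks of total length at most $2L$.
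\item[(iii)] Let $u$ be a block and let $|v|\le t$. The nonempty suffixes of $u$ have at most $4\ell t$ occurrences in $v$ altogether. At most $\ell$ of them are prefixes of $v$.
\end{itemize}
\end{fact}

Both facts are proved in Appendix~\ref{AppFacts}.

Given a block $u$ of length $T$, we call a state $x$ \emph{$u$-regular} if its $u$-track is simple and at most $n^\eps T$ states $x'$ with simple $u$-tracks satisfy $x'u=xu$.

\subsection{Typical random automata}

\begin{lem}\label{LemTypical}
With probability at least $1-4n^{-t}$, the automaton $\Anr$ has properties {\bf P1}--{\bf P4} below for every block $u$ and every word $v$ of length $t$. Here $T=|u|$.
\end{lem}

\begin{proof}
We show that each property fails with probability at most $n^{-t}$. For {\bf P1} and {\bf P2} this is a direct count of hits, given in Appendix~\ref{AppTypical}. Property {\bf P3} is treated in Section~\ref{SecFibres} and {\bf P4} in Section~\ref{SecVisit}.
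\end{proof}

\begin{itemize}
\item[{\bf P1}] For any list of at most $\ell t$ $u$-tracks, at most $\ell^3tT^2$ states have a $u$-track that is not simple or meets a track of the list.
\item[{\bf P2}] Any $t$ $v$-tracks followed by at most $\ell t$ $u$-tracks make fewer than $\ell^2t$ hits.
\item[{\bf P3}] At most $3\ell^3tT^2$ states are not $u$-regular.
\item[{\bf P4}] For any $t$ $v$-tracks, at most $\ell^4n^\eps tT$ $u$-regular states have a $u$-track whose last edge lies on one of these $v$-tracks.
\end{itemize}

An automaton with these properties is called \emph{typical}. When estimating the probability that {\bf P3} or {\bf P4} fails, we may assume that {\bf P1} and {\bf P2} hold.

\section{States merged by a block}\label{SecFibres}

In this section we prove {\bf P3}. Fix a block $u$ of length $T$ and let $B=\lceil4/\eps\rceil$. A \emph{bundle} is a $B$-tuple of states, not necessarily distinct, whose $u$-tracks are simple and end at the same state.

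\subsection{The expected number of bundles}

We show that the expected number $\mu$ of bundles satisfies
\begin{equation}\label{EqBundles}
\mu=O(nT^B).
\end{equation}
Generate $B$ random $u$-tracks. They have $B(T+1)\le n^{2/5}$ moves. By Fact~\ref{FactHits}(iii), they make at least $5B$ hits with probability at most $n^{-B}$.

Let $i\ge2$ and condition on the first $i-1$ tracks, assuming that they make fewer than $5B$ hits. Let $H$ be their graph and let $z$ be the end of the first track. Suppose that track $i$ is simple and ends at $z$. Let its last new move be move $\sigma$, ending at $y$. The later moves are old, and a simple track does not repeat its own edges. Hence these moves form a simple path in $H$ of length $T-\sigma$ from $y$ to $z$.

Every simple path to $z$ can be obtained by selecting one incoming edge at each state that has any, and then walking backwards from $z$. By Fact~\ref{FactHits}(ii) there are at most $2^{5B}$ selections. So $(\sigma,y)$ belongs to a set of at most $2^{5B}(T+1)$ pairs determined by the earlier tracks. For each pair, the probability that move $\sigma$ is new and ends at $y$ is at most $1/n$. Therefore
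\[
\mu\le n^B\Bigl(n^{-B}+\bigl(2^{5B}(T+1)/n\bigr)^{B-1}\Bigr),
\]
which gives \eqref{EqBundles}.

\subsection{Proof of {\bf P3}}

Let $X$ count the sequences of $t$ bundles in which tracks from different bundles do not meet. If we prescribe all states along all the tracks of such a sequence, then different bundles impose conditions on disjoint sets of edges. The probabilities multiply, and so the expectation of $X$ is at most $\mu^t$.

Suppose that {\bf P1} holds and {\bf P3} fails for $u$. Let $G$ be the set of states that have simple $u$-tracks but are not $u$-regular. By {\bf P1}, $|G|>2\ell^3tT^2$. Divide $G$ into classes according to the value of $xu$. Every class has more than $n^\eps T$ elements.

Assume that fewer than $t$ bundles have been chosen. They have at most $Bt\le\ell t$ tracks. By {\bf P1}, fewer than half of the states of $G$ have tracks meeting them. Thus in some class at least half of the states have tracks that avoid the chosen bundles. Any $B$ of these states can serve as the next bundle. It follows that $X\ge(n^\eps T/2)^{Bt}$.

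By Markov's inequality and \eqref{EqBundles}, this has probability at most $\bigl(O(n^{1-\eps B})\bigr)^t\le n^{-2t}$. Summing over the at most $n^t$ blocks completes the proof of {\bf P3}.

\section{Probability of a visit to a used edge}\label{SecVisit}

\subsection{Proof of {\bf P4}}

A particle can finish a block on a used edge by landing on a track and following it. Fact~\ref{FactBlocks}(iii) limits the number of ways to do so. It can also be carried there through a place where tracks cross. We show that only few edges can be reached in this second way, and we set them aside.

Fix a block $u$ of length $T$ and a word $v$ of length $t$. Consider $t$ $v$-tracks followed by the $u$-tracks of states $x_1,\dots,x_{\ell t}$. Let $H_i$ be the graph of the $v$-tracks and the first $i$ of the $u$-tracks. A \emph{junction} of $H_i$ is a starting state of a $v$-track, or a state of indegree or outdegree at least two. Let $Z_i$ be the set of last edges of all paths in $H_i$ that
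\begin{itemize}
\item start at a junction and have no junction in their interior, and
\item are labelled by a suffix of $u$ of length between $1$ and $t$.
\end{itemize}
Call the whole list \emph{admissible} if, for every $i\ge1$, the track of $x_i$ is simple and its last edge lies on a $v$-track but not in $Z_{i-1}$.

\medskip
\noindent{\it If {\bf P4} fails, there are many admissible lists.}
Assume {\bf P2}. By Fact~\ref{FactHits}(ii), each $H_i$ has at most $3\ell^2t$ junctions. The paths of length at most $t$ with a given first edge and no interior junction are initial parts of a single path. By Fact~\ref{FactBlocks}(iii), at most $\ell$ of them are labelled by suffixes of $u$. Hence $|Z_i|\le3r\ell^3t$.

Each edge is the last edge of at most $n^\eps T$ tracks of $u$-regular states. Take $v$-tracks that violate {\bf P4}. Whatever $x_1,\dots,x_{i-1}$ are, the number of allowed choices of $x_i$ is at least
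\[
\ell^4n^\eps tT-3r\ell^3t\cdot n^\eps T\ge4\ell n^\eps t^2 .
\]
So there are at least $(4\ell n^\eps t^2)^{\ell t}$ admissible lists.

\medskip
\noindent{\it The expected number of admissible lists.}
Now let the tracks be random and condition on those preceding the track of $x_i$. Suppose that this track is simple, and that its last edge $e\notin Z_{i-1}$ is the edge of move $s$ of some $v$-track. The last move is then old. Let the last new move be move $T-d$, where $d\ge1$, and let it end at $y$. Since the track is simple, its last $d$ edges belong to $H_{i-1}$.

We claim that they are the edges of moves $s-d+1,\dots,s$ of the $v$-track. Suppose that the last $j\le d$ edges are those of moves $s-j+1,\dots,s$, and that the path they form has no interior junction. This is true for $j=1$. The first state $z$ of this path is not a junction, because $e\notin Z_{i-1}$. So $j<s$, and the edge of move $s-j$ is the only edge of $H_{i-1}$ entering $z$. If $j<d$, the track of $x_i$ must enter $z$ by this edge. The claim follows by induction.

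Thus the suffix of $u$ of length $d$ occurs in $v$, and $y$ is the state of one of the $v$-tracks at the beginning of this occurrence. By Fact~\ref{FactBlocks}(iii) there are at most $4\ell t^2$ such pairs $(d,y)$. For each of them, move $T-d$ is new and ends at $y$ with probability at most $1/n$. Hence the expected number of admissible lists is at most
\[
n^{t+\ell t}\bigl(4\ell t^2/n\bigr)^{\ell t}=n^t(4\ell t^2)^{\ell t}.
\]

By Markov's inequality, the probability that {\bf P2} holds and {\bf P4} fails for $u,v$ is at most $n^{t-\eps\ell t}$. There are at most $n^tr^t$ pairs $u,v$, and $n^{2t}r^tn^{-\eps\ell t}\le n^{-t}$. This proves {\bf P4}.

\subsection{Visits to the tracks of a long word}

\begin{lem}\label{LemVisit}
Let $\A$ be typical and let $u$ be a block of length $T$. Let $z$ be a state, let $|w|\le2L$, and let $Y$ be the set of edges of some $L$ $w$-tracks. At most $n^{3/5}T$ states have a $u$-track that is not simple, or visits $z$, or has its last edge in $Y$.
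\end{lem}

\begin{proof}
By {\bf P3}, at most $3\ell^3tT^2$ states are not $u$-regular. These include the states whose tracks are not simple. By {\bf P1}, applied to the $u$-track of $z$, at most $\ell^3tT^2$ tracks visit $z$.

Cut $w$ into words of length $t$, padding the last one. Divide the $L$ tracks into batches of $t$, repeating tracks if necessary. In this way $Y$ is covered by at most $6L^2/t^2$ families of the kind considered in {\bf P4}. Since $T\le2L$, the total number of states in question is at most
\[
4\ell^3tT^2+\frac{6L^2}{t^2}\,\ell^4n^\eps tT
\le T\Bigl(8\ell^3tL+\frac{6\ell^4n^\eps L^2}{t}\Bigr)
=T\cdot O\bigl(\ell^4n^{3/5-\eps}\bigr).\qedhere
\]
\end{proof}

\section{Reset threshold}\label{SecReset}

\subsection{Arbitrary words}\label{SecArbitrary}

Here we prove Theorem~\ref{ThmMain}. Place particles $1,\dots,L$ at independent uniform states and let them read a concatenation of blocks $w=u_1\dots u_M$ with $|w|\le2L$. Put $s_0=0$ and $s_j=|u_1\dots u_j|$. For $j\ge1$, say that particle $i$ \emph{fails at block $j$} if the edge of its move $s_j$ is used by another particle at any time, or by particle $i$ at an earlier move.

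Let $m=\lceil L/4\rceil$. For a set $I$ of $m$ particles and ${\bf j}=(j_i)_{i\in I}\in\{1,\dots,M\}^I$, let $\Ev(w,I,{\bf j})$ be the event that the automaton is typical and, for every $i\in I$,
\begin{itemize}
\item[(a)] particle $i$ fails for the first time at block $j_i$;
\item[(b)] the edge of its move $s_{j_i}$ is used by a particle outside $I$, or by particle $i$ at an earlier move.
\end{itemize}

Suppose that the automaton is typical and has a reset word of length at most $L$. We check that one of these events occurs. By Fact~\ref{FactBlocks}(ii), the reset word is a proper prefix of some $w$ as above. All particles use the same edge in their last move, so each particle $i$ has a first failure $j_i$. If the corresponding edge was not used earlier by $i$, choose another particle $f(i)$ that uses it. Let $J$ be a uniformly random set of particles. The expected number of $i\in J$ for which $f(i)$ is undefined or lies outside $J$ is at least $L/4$. Hence some set $I$ of size $m$ satisfies (b).

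We next show that, for fixed $w$, $I$ and ${\bf j}$,
\begin{equation}\label{EqKey}
\Pr\{\Ev(w,I,{\bf j})\}\le\prod_{i\in I}n^{-2/5}|u_{j_i}| .
\end{equation}
For $i\in I$, call move $s_{j_i-1}$ of particle $i$ its \emph{key move}, and let $y_i$ be the state where it ends. If $j_i\ge2$, the edge of this move is the \emph{key edge} of $i$. On the event $\Ev=\Ev(w,I,{\bf j})$, condition (a) shows that the key edge of $i$ is not used by any other particle, nor by $i$ before its key move.

We reveal the randomness in two stages. In the first stage we generate the whole tracks of the particles outside $I$, and the moves of each $i\in I$ that precede its key move. This identifies the key edges. If two of them coincide, or one has already been used, then $\Ev$ does not occur. Otherwise, in the second stage we reveal the heads of all edges other than the key edges. Conditionally on both stages, the states $y_i$, $i\in I$, are independent and uniform.

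From a state $y$, read $u_{j_i}$ until the word ends or the next edge is a key edge. Let $D_i$ be the set of $y$ for which at least one of the following happens:
\begin{itemize}
\item the resulting path visits the tail of the key edge of $i$, if $i$ has one;
\item the word is read to its end, and the track is not simple or its last edge was used in the first stage.
\end{itemize}
The sets $D_i$ are determined by the two stages.

On $\Ev$ we have $y_i\in D_i$. Indeed, particle $i$ reads $u_{j_i}$ from $y_i$ without using the key edge of another particle. If it uses its own key edge again, the first alternative holds. If it does not, (b) gives the second alternative.

On $\Ev$ we also have $|D_i|\le n^{3/5}|u_{j_i}|$. This follows from Lemma~\ref{LemVisit}, since the paths defining $D_i$ are paths of a typical automaton, and the edges of the first stage lie on $L$ of its $w$-tracks. Thus the conditional probability of $\Ev$ is zero if one of these size bounds fails. Otherwise it is at most $\prod_{i\in I}|D_i|/n$. This proves \eqref{EqKey}.

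The sum of \eqref{EqKey} over ${\bf j}$ is at most $(2Ln^{-2/5})^m\le(2n^{-\eps})^{L/4}$. There are at most $r^{2L+1}$ words $w$ and at most $2^L$ sets $I$. Together with Lemma~\ref{LemTypical} this yields
\[
\Pr\{\rt(\Anr)\le L\}\le4n^{-t}+r^{2L+1}2^L(2n^{-\eps})^{L/4}\le\exp(-n^{1/5}).
\]
Theorem~\ref{ThmMain} is proved. \qed

\subsection{Words without high powers}

Here we prove Theorem~\ref{ThmFree}. From now on $\eps,h,L,E$ are as in that theorem. Put
\[
K=\lceil\ell h\rceil,\qquad B=\lceil4/\eps\rceil+1,\qquad c_0=\lceil(B+1)/\eps\rceil,\qquad m=\lceil h\rceil .
\]
Fix $w\in\W$. Two occurrences in $w$ of a word of length $d\ge1$ start more than $d/E$ positions apart, since otherwise $w$ contains an $E$-th power. Hence
\begin{equation}\label{EqOcc}
\text{a word of length $d\ge1$ occurs in $w$ at most $1+LE/d$ times.}
\end{equation}

\medskip
\noindent{\it Step 1: records.}
Suppose that $B$ ordered $w$-tracks all visit a state $z$. Cut each at its first visit to $z$, and generate the cut tracks one after another. Their \emph{record} lists the first $c_0$ hits, or all hits if there are fewer. An entry $(i,s,i',s')$ says that move $s$ of track $i$ is a hit, ending at the state first visited by move $s'$ of track $i'$. Let $|\rho|$ be the number of entries of a record $\rho$. We claim that
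\begin{equation}\label{EqRecords}
K^B\sum_\rho n^{-|\rho|}\le\frac2n,
\end{equation}
where the sum is over all records that can arise for $w$ in any automaton.

An entry has at most $B^2(L+1)^2\le n^{1-\eps}$ possible values. So the records with $c_0$ entries contribute at most $n^{-\eps c_0}\le n^{-B-1}$ to the sum.

To count shorter records, first specify the length of the first cut track and the number of hits of each track. This can be done in $O(L)$ ways. Then specify the hits in order. These data determine the growing graph up to renaming of states, since a new move that is not a hit leads to an unvisited state.

By Fact~\ref{FactHits}(i), the last new move of each track $i\ge2$ is a hit. We show that it can be chosen in $O(\ell LE)$ ways. Let $H$ be the graph just before the first new move that follows the preceding hit of track $i$. If there is no preceding hit, let $H$ be the graph just before its move $0$. Let $x$ be the position of the track at that moment, if it has one. Both $H$ and $x$ are determined by the earlier data.

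From this moment the track runs along a possibly empty path of previously unvisited states. It then makes its last hit, say at move $\sigma$ and state $y$, and reaches $z$ by old moves. If $y$ were one of the states just created, old moves would keep the track on a cycle of such states, away from $z$. So $y$ belongs to $H$.

Call $z$, $x$ and the states of indegree at least two in $H$ \emph{special}. By Fact~\ref{FactHits}(ii), there are $O(1)$ special states and $O(1)$ edges of $H$ entering them. From $y$ the track follows $d\ge0$ edges of $H$ to the first special state. For $d=0$ there are $O(L)$ choices of $(\sigma,y)$. For $d\ge1$ the path is determined by $d$ and its last edge, because its other states have indegree at most one. Its label occurs in $w$ right after position $\sigma$. By \eqref{EqOcc}, the total number of choices of $(\sigma,y)$ is
\[
O\Bigl(L+\sum_{d=1}^L(1+LE/d)\Bigr)=O(\ell LE).
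\]

Each remaining entry has at most $n$ values and carries the weight $1/n$. We have $K\le n$, $KL=O(\ell n^{1-\eps})$ and $K\ell LE/n=O(\ell^2n^{-\eps})$. Therefore the left side of \eqref{EqRecords} is at most
\[
\frac1n+O(KL)\bigl(O(K\ell LE/n)\bigr)^{B-1}\le\frac1n+n\cdot n^{-\eps(B-1)/2}\le\frac2n .
\]

\medskip
\noindent{\it Step 2: a reset word produces many groups.}
Let $K$ particles read $w$ from independent uniform states. They move in rounds $s=0,1,\dots,|w|$, and in round $s$ they make their moves $s$ one at a time. Initially all edges are open. We apply two rules.
\begin{itemize}
\item When a move raises to $B$ the number of particles that have visited some state $z$ and have not been removed, these particles form a \emph{group} and are \emph{removed}. We order them by index and compute their record with respect to $z$, ignoring all other particles. The edges of the recorded hits are \emph{closed}. (A hit at move $0$ has no edge.)
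\item A particle that is about to use a closed edge stops for good at its tail. It still counts in the first rule, and may join a group later.
\end{itemize}
At every moment, each state has been visited by at most $B$ particles that have not been removed.

Suppose that $w$ is a reset word and that $g$ groups are formed. Consider the particles that are never removed. Those that read all of $w$ end at the same state, so there are at most $B$ of them. The others stand at the tails of at most $c_0g$ closed edges. Hence
\begin{equation}\label{EqGroups}
K\le B+Bg+c_0Bg .
\end{equation}

Let $e$ be the edge of a recorded hit of a group $G$. A member of a later group can have used $e$ only before $G$ was formed. At that moment it had visited the tail of $e$ and had not been removed. So there are at most $B$ such particles. Thus at most $c_0B$ later groups use a recorded edge of $G$.

Select the earliest group, discard the later groups that use its recorded edges, and repeat. At least $g/(c_0B+1)$ groups are selected. By \eqref{EqGroups} and $K\ge\ell h$, this is at least $m$. List $m$ selected groups as $G_1,\dots,G_m$ in \emph{reverse} order of formation. Then the cut tracks of $G_1,\dots,G_{j-1}$ use no recorded edge of $G_j$.

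\medskip
\noindent{\it Step 3: the union bound.}
Fix disjoint $B$-sets of particles $G_1,\dots,G_m$ and records $\rho_1,\dots,\rho_m$. Generate the tracks group by group, and by index within a group. Follow each track only up to the last of its moves mentioned in its record. This procedure depends only on the fixed data.

If Step 2 produces these groups and records, then every move listed as a hit is new in this procedure. Indeed, its edge is used neither earlier in its own group nor by a preceding group. Moreover, it ends at the state reached by a prescribed earlier move. Each such requirement has conditional probability at most $1/n$. So they all hold with probability at most $\prod_jn^{-|\rho_j|}$.

There are at most $K^{Bm}$ choices of the groups. By \eqref{EqRecords}, $w$ is a reset word with probability at most $(2/n)^m$. Summing over $w\in\W$ gives at most $(2e/n)^m=o(1)$. Theorem~\ref{ThmFree} is proved. \qed

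\section{Conclusions}

Together with the upper bound of \cite{CP}, Theorem~\ref{ThmMain} places the reset threshold of a random automaton between $n^{2/5-o(1)}$ and $n^{1/2+o(1)}$ with high probability. Since a reset word exists with high probability, the lower bound also applies to the expected reset threshold conditioned on its being finite.

By Corollary~\ref{Cor}, the remaining part of the conjecture of Chapuy and Perarnau concerns only words containing high powers. Our exponent $2/5$ comes from two requirements on the scale $t$. The study of single blocks needs $tL^2$ to be smaller than $n$, and the sum over the blocks of a word needs $L^3/t$ to be smaller than $n$. Proving {\bf P3} and {\bf P4} without the first requirement, and with smaller exceptional sets, would be a natural next step.

\section*{Appendix}

\appendix

\section{Proof of Lemma~\ref{LemTypical}}\label{AppTypical}

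It remains to treat {\bf P1} and {\bf P2}. In both cases it suffices to consider lists of the largest allowed size.

\medskip
\noindent{\bf P1}
Fix $u$, and put $k=\ell t$ and $k'=\ell^2t$. Count the lists of $k+k'$ $u$-tracks in which each of the last $k'$ tracks is not simple or meets one of the first $k$. By Fact~\ref{FactHits}(i), each of these $k'$ tracks makes a hit. For a random track this has conditional probability at most $(k+k')(T+1)^2/n\le3\ell^2tT^2/n$. So the expected number of lists is at most $n^k(3\ell^2tT^2)^{k'}$.

If {\bf P1} fails for $u$, there are at least $(\ell^3tT^2)^{k'}$ such lists. By Markov's inequality this has probability at most $n^k(3/\ell)^{k'}\le n^ke^{-2k'}\le n^{-k}$. The sum over all blocks is at most $n^{t-k}\le n^{-t}$.

\medskip
\noindent{\bf P2}
The tracks have at most $N=6\ell tL$ moves. With $c=\ell^2t$ we have $eN^2/(cn)=O(tL^2/n)=O(n^{-2\eps})$. By Fact~\ref{FactHits}(iii), random tracks make at least $c$ hits with probability at most $n^{-\eps\ell^2t}$. Summed over $u$ and $v$, the expected number of lists that violate {\bf P2} is at most
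\[
n^tr^t\,n^{2\ell t}\,n^{-\eps\ell^2t}\le n^{-t}.
\]

\section{Proof of Facts \ref{FactHits}, \ref{FactBlocks}}\label{AppFacts}

\begin{proof}[Proof of Fact~\ref{FactHits}]
Proof of (i). A new move that is not a hit ends at an unvisited state. No edge leaving that state has been used, so the next move of the track is new as well. Such a move therefore cannot be the last new move in question.

Proof of (ii). Every edge entering a state, except possibly the first one used, is added by a hit. This gives the first inequality. Hence a graph with $\nu$ states has at most $\nu+c$ edges. Only the ends of the tracks can have outdegree zero, so the second sum is at most $(\nu+c)-(\nu-k)$.

Proof of (iii). Given the past, each move is a hit with probability at most $N/n$. Take a union bound over the sets of $c$ moves.
\end{proof}

We use the theorem of Fine and Wilf \cite{FW} in the following form: a word of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$. The count in (i) below is a finite version of the known principle that cubes ending at all positions force periodicity, cf.\ \cite{MRS}.

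\begin{proof}[Proof of Fact~\ref{FactBlocks}]
Proof of (i). Call a word $a_1\dots a_b$ \emph{stalled} if $t\le b\le2L$ and none of its prefixes of length at least $t$ is clean. For such a word and $t\le s\le b$, let $p(s)\le t$ be the least length of a nonempty $y$ such that $a_1\dots a_s$ ends with $y^3$. Put $P(s)=\max_{s\le s'\le b}p(s')$. We claim that
\begin{equation}\label{EqCopy}
a_s=a_{s-P(s)}\qquad\text{for }t\le s\le b .
\end{equation}

Write $p=P(s)$ and let $s'\ge s$ be the first position with $p(s')=p$. The prefix of length $s'$ ends with $y^3$, where $|y|=p$. By minimality, $y$ is not a power of a shorter word. Suppose that $s'-p\ge s$. Then $q=p(s'-p)<p$. The prefix of length $s'-p$ ends both with $y^2$ and with a cube of length $3q$. If $3q\le2p$, this cube is a suffix of $y^2$, so $p(s')\le q$, a contradiction. If $3q>2p$, then $y^2$ has periods $p$ and $q$. It then has period $\gcd(p,q)$, so $y$ is a power of a shorter word, again a contradiction. Hence $s'<s+p$. The cube ending at $s'$ covers the positions $s-p$ and $s$, which proves \eqref{EqCopy}.

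By \eqref{EqCopy}, a stalled word is determined by its first $t$ letters and the sequence $P(t),\dots,P(b)$. This sequence is nonincreasing, so it is determined by the multiplicities of the values $1,\dots,t$. Hence there are at most $r^t(2L+1)^t\le n^{t/2}$ stalled words. A block either has length $t$ or is a stalled word followed by one letter. So there are at most $r^t+rn^{t/2}\le n^t$ blocks.

Proof of (ii). Append one letter to the given word, and remove blocks from its front for as long as possible. If nothing remains, we are done. Otherwise the remainder has no clean prefix of length at least $t$. It has $r^{2\ell t}>n^t$ extensions by $2\ell t$ letters, so one of them is not stalled. The shortest clean prefix of length at least $t$ of that extension is a block that extends the remainder. The total length is at most $L+1+2\ell t\le2L$.

Proof of (iii). Since $u$ is clean, its suffix of length $j\le t$ has no period at most $j/3$. So the occurrences of this suffix in $v$ start more than $j/3$ positions apart, and there are at most $1+3t/j\le4t/j$ of them. The sum over $j\le t$ is at most $4\ell t$.

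If the suffixes of lengths $j<j'$ are both prefixes of $v$, then the longer one has period $j'-j$. Hence $j<2j'/3$. So at most $1+\log_{3/2}t\le\ell$ suffixes are prefixes of $v$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Berlinkov} M.~V. Berlinkov, On the probability of being synchronizable, arXiv:1304.5774.

\bibitem{BJR} M. Bloznelis, J. Jaworski and K. Rybarczyk, The cover time of a random walk in affiliation networks, arXiv:1910.09639.

\bibitem{Cameron} P.~J. Cameron, Dixon's theorem and random synchronization, \emph{Discrete Math.} 313 (2013).

\bibitem{CP} G. Chapuy and G. Perarnau, Short synchronizing words for random automata, \emph{Proc. SODA 2023}; arXiv:2207.14108.

\bibitem{CF} C. Cooper and A. Frieze, The cover time of the giant component of a random graph, \emph{Random Structures Algorithms} 32 (2008).

\bibitem{FW} N.~J. Fine and H.~S. Wilf, Uniqueness theorems for periodic functions, \emph{Proc. Amer. Math. Soc.} 16 (1965).

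\bibitem{JR} S. Janson and A. Ruci\'nski, The deletion method for upper tail estimates, \emph{Combinatorica} 24 (2004).

\bibitem{KKS} A. Kisielewicz, J. Kowalski and M. Szyku{\l}a, A fast algorithm finding the shortest reset words, \emph{Proc. COCOON 2013}.

\bibitem{Martinsson} A. Martinsson, Synchronizing random automata through repeated `a' inputs, arXiv:2306.09040.

\bibitem{MRS} F. Mignosi, A. Restivo and S. Salemi, Periodicity and the golden ratio, \emph{Theoret. Comput. Sci.} 204 (1998).

\bibitem{Nicaud} C. Nicaud, The \v{C}ern\'y conjecture holds with high probability, \emph{J. Autom. Lang. Comb.} 24 (2019).

\bibitem{QS} M. Quattropani and F. Sau, On the meeting of random walks on random DFA, arXiv:2204.02827.

\bibitem{ST} E. Skvortsov and E. Tipikin, Experimental study of the shortest reset word of random automata, arXiv:1105.1704.

\bibitem{Szykula} M. Szyku{\l}a, Synchronizing automata: open problems, arXiv:2608.24245.

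\bibitem{SZ} M. Szyku{\l}a and A. Zyzik, An improved algorithm for finding the shortest synchronizing words, arXiv:2207.05495.

\end{thebibliography}

\end{document}
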